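\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{observ}{Observation}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{question}{Question}[section]
\newtheorem{property}{Property}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Av}{Av}

\title{Minkowski planes with chromatic number\\ exactly 5 and exactly 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Hadwiger--Nelson problem for Minkowski planes. The chromatic number of such a plane lies between 4 and 7, and it equals 4 for a typical norm. V.~Voronov asked whether the values 5, 6 and 7 occur. We prove that 5 and 6 do, and that each of them is attained on a dense set of norms. We also show that at least 6 colors are needed whenever the unit circle is smooth and consists of finitely many parabolic arcs, or is a regular polygon with sufficiently many sides. For measurable colorings the bound 6 holds in every smooth strictly convex plane. The value 7 remains open.
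\end{abstract}

\section{Introduction}

Let $\|\cdot\|_U$ be the norm on $\R^2$ with unit disc $U$. A coloring of the plane is \emph{proper} if any two points at distance 1 have different colors. The least number of colors in a proper coloring is the \emph{chromatic number} $\chi(\R^2;U)$. If the color classes are required to be Lebesgue measurable, we write $\chi_{mes}(\R^2;U)$.

For the Euclidean norm, finding this number is the Hadwiger--Nelson problem. The lower bound 5 was proved by K.~Falconer~\cite{Falconer} for measurable colorings and by A.~de Grey~\cite{deGrey} in general. The bound 6 was known for map-type colorings~\cite{Woodall,Townsend}, and in 2026 it was proved for all colorings in a preprint of OpenAI~\cite{OpenAI}. Seven colors are needed if the regions are polygons~\cite{SV}, or if a short interval of distances is forbidden~\cite{Voronov}. The last result, due to V.~Voronov, holds for every norm.

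With a single forbidden distance the answer depends on the norm. K.~Chilakamarri~\cite{Chil} showed that always
\begin{equation}\label{eq_chil}
4\leq\chi(\R^2;U)\leq 7.
\end{equation}
Give the set of norms the topology of the Hausdorff distance between unit discs. N.~Alon, M.~Buci\'c and L.~Sauermann~\cite{ABS} proved that $\chi(\R^2;U)=4$ outside a meagre set of norms; see also~\cite{ABD}. For regular $2m$-gons it is known that $\chi\geq5$ when $4\leq m\leq12$ \cite{EFI,Wong}, and that $\chi\leq 6$ when $m\leq 11$~\cite{Geher}. To our knowledge, every chromatic number of a Minkowski plane that has been determined so far equals 4. The existence of norms with chromatic number exactly 5, 6 or 7 is stated as an open question in~\cite{Voronov}. Our main result answers it for 5 and 6.

\begin{theorem}\label{thm_main}
For each $k\in\{4,5,6\}$, the norms with
\[
\chi(\R^2;U)=k
\]
are dense in the space of 2-dimensional norms. This remains true if the unit circle is required to be a $C^\infty$ curve of positive curvature.
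\end{theorem}

The proof requires extending the bound 6 beyond the Euclidean plane. A norm is \emph{smooth} if its unit circle is a $C^1$ curve, and \emph{strictly convex} if this curve contains no segment. We call a smooth strictly convex norm \emph{parabolic} if its unit circle is a finite union of arcs of parabolas. An example is the curve $\sqrt{1-|x|}+\sqrt{1-|y|}=1$.

\begin{theorem}\label{thm_parabolic}
For every parabolic norm, $\chi(\R^2;U)\geq 6$.
\end{theorem}

\begin{theorem}\label{thm_open}
Every smooth strictly convex norm has a neighborhood in which $\chi_{mes}(\R^2;U)\geq6$ for all norms, and $\chi(\R^2;U)\geq6$ for all polygonal norms.
\end{theorem}

In particular, $\chi_{mes}\geq 6$ in every $\ell_p$-plane with $1<p<\infty$. Smooth strictly convex norms are dense, so together with~\cite{ABS} we obtain the following.

\begin{corr}
If $U$ is a regular $2m$-gon and $m$ is large enough, then $\chi(\R^2;U)\geq6$. For all norms outside a meagre set,
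\[
\chi(\R^2;U)=4<6\leq\chi_{mes}(\R^2;U).
\]
\end{corr}

Thus a typical plane behaves differently from Euclidean spaces, in which arbitrary colorings can be replaced by measurable ones~\cite{OpenAI,Davies,KKV}.

Let us describe what is borrowed. The lower bounds follow the two-step plan of~\cite{OpenAI}. One passes to a measurable coloring by projecting an invariant random coloring onto its continuous frequencies. One then finds a point where the color boundaries form a cycle, and studies the unit circle around it. The exclusion of colors by connected sets appears in~\cite{SV,OpenAI}, and the inscribed hexagon in~\cite{Woodall,Townsend,Voronov}.

Both steps of~\cite{OpenAI} use the Euclidean metric. The first rests on the rotation group, and the second ends with a numerical placement of a Moser spindle. We replace rotations by Weyl differencing, as in the Furstenberg--S\'ark\"ozy theorem~\cite{Furstenberg}. For the second step we give a different argument, which uses only parallelograms, hexagons and transversality. The upper bound in Theorem~\ref{thm_main} develops the genericity method of~\cite{Matousek,ABS}. No result of~\cite{OpenAI} is assumed.

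Sections~\ref{sect_prelim}--\ref{sect_cycles} deal with measurable colorings. In Section~\ref{sect_transfer} we find finitely many unit vectors that force $k$ colors but are handled by an explicit $k$-coloring. In Section~\ref{sect_generic} we draw a new unit circle through these vectors, so that no further color is needed.

\section{Preliminaries}\label{sect_prelim}

Write $S$ for the unit circle and $T(x)=x+S$. The symbols $\sigma$ and $B(x,r)$ denote Euclidean arc length on $S$ and an open Euclidean disc. Until the end of Section~\ref{sect_cycles} the norm is smooth and strictly convex. We use three standard facts; see~\cite{MSW}.

\begin{property}\label{p_two}
Two different unit circles have at most two common points. Every $y$ with $0<\|y\|<2$ equals $s+t$ for a unique unordered pair $s,t\in S$, and $T(0)\cap T(y)=\{s,t\}$.
\end{property}

\begin{property}\label{p_hex}
For $s\in S$ let $\psi s$ be the first point of $S$ at distance 1 from $s$ in the counterclockwise direction. Then $\psi$ is a homeomorphism, $s+\psi^2s=\psi s$ and $\psi^3s=-s$.
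\end{property}

\begin{property}\label{p_trans}
The norm is $C^1$ away from the origin, and the tangents at $s,t\in S$ are parallel only if $s=\pm t$. Hence $T(x)$ and $T(y)$ cross transversally when $0<\|x-y\|<2$.
\end{property}

\begin{defin}
Following~\cite{OpenAI}, a \textbf{weak $q$-coloring} is a family of measurable sets $A_1,\dots,A_q$ that cover almost all of the plane and satisfy
\[
\int_{\R^2}\int_S 1_{A_i}(x)1_{A_i}(x+s)\,d\sigma(s)\,dx=0,\qquad i=1,\dots,q.
\]
A \textbf{$q$-map} is a family of pairwise disjoint open sets $O_1,\dots,O_q$ with dense union, none of which contains two points at distance 1. Empty sets are allowed in both cases.
\end{defin}

No assumption is made about the boundaries in a map. They may even have positive area.

\begin{prop}\label{prop_map}
If a weak $q$-coloring exists, then a $q$-map exists.
\end{prop}

\begin{proof}
Replace each $A_i$ by its set of density points, and put
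\[
E_i=\{z:\ T(z)\cap A_i\text{ has positive length}\}.
\]
Then $E_i\cap A_i$ is null, and hence so is $E_1\cap\dots\cap E_q$. Call a Borel set $E$ \emph{thick} if for each $z\in E$
\[
\sup_y\ \operatorname{length}\bigl((T(y)\cap B(z,r))\setminus E\bigr)=o(r),\qquad r\to0.
\]
Open sets are thick, and so are finite intersections of thick sets.

We first show that $E_i$ is thick. Given $z\in E_i$, choose $s_1\neq\pm s_2$ in $S$ with $z+s_j\in A_i$. Let $I_j\subset S$ be the arc of length $r$ centered at $s_j$. There is $c>0$ such that, for small $r$, every line makes an angle of sine at least $c$ with all tangents to $I_1$ or with all tangents to $I_2$. Split $(T(y)\cap B(z,r))\setminus E_i$ into parts $X_1,X_2$ according to which case holds for the tangent to $T(y)$. The addition map $X_j\times I_j\to B(z+s_j,2r)$ has Jacobian at least $c$ and is at most two-to-one. It sends almost every pair outside $A_i$, because $X_j$ misses $E_i$. By the area formula,
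\[
c\,r\operatorname{length}X_j\leq 2\operatorname{area}\bigl(B(z+s_j,2r)\setminus A_i\bigr)=o(r^2),
\]
uniformly in $y$, as required.

Next we claim that every disc $B_0$ contains a disc $B$ such that, for some $i$, the set $\{y\in A_i: T(y)\cap B\neq\emptyset\}$ is null. Suppose not, and suppose that the thick set $E=B_0\cap E_1\cap\dots\cap E_{i-1}$ has positive area. Take $z\in E$. For small $r$, every unit circle that meets $B(z,r/2)$ meets $E$ in positive length. By Fubini's theorem,
\[
\int_E\operatorname{length}(T(x)\cap A_i)\,dx=\int_{A_i}\operatorname{length}(T(y)\cap E)\,dy>0.
\]
So $E\cap E_i$ has positive area. By induction $E_1\cap\dots\cap E_q$ has positive area, a contradiction.

Shrink $B$ so that its diameter is less than 1. Adding $B$ to $A_i$ and removing it from the other classes gives a new weak coloring. Now go through a countable base of discs. Whenever the current disc misses all discs recolored earlier, recolor a smaller disc inside it in this way. Let $O_i$ be the union of the discs that received color $i$. These sets are disjoint, and their union is dense. A pair of points of $O_i$ at distance 1 would violate the weak coloring condition at a finite stage.
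\end{proof}

The goal of the next two sections is the following statement.

\begin{theorem}\label{thm_weak}
A smooth strictly convex plane has no weak 5-coloring.
\end{theorem}

Assume the contrary and fix a 5-map. Put $F_i=\overline{O_i}$. These closed sets cover the plane. As in~\cite{Voronov}, we call $C(x)=\{i:x\in F_i\}$ the \emph{multicolor} of $x$, and $|C(x)|$ its \emph{chromaticity}.

A \emph{continuum} is a compact connected set with more than one point. We need three facts from dimension theory~\cite{HW}. A locally compact plane set containing no continuum has dimension at most zero. The same holds for a finite union of closed sets of dimension at most zero. Such a set does not disconnect an open disc.

\begin{defin}
The \textbf{shadow} of a continuum $K$ is the open set
\[
\Sh K=\{y:\ \min_{z\in K}\|y-z\|<1<\max_{z\in K}\|y-z\|\}.
\]
For $i\neq j$, an \textbf{$ij$-interface} is a continuum contained in $F_i\cap F_j$. The graph $G(x)$ has vertex set $C(x)$, and $ij$ is an edge if every neighborhood of $x$ contains an $ij$-interface.
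\end{defin}

\begin{observ}\label{obs_shadow}
No interior point of $F_i$ is at distance 1 from a point of $F_i$. If $K\subset F_i$ is a continuum, then $\Sh K$ misses $F_i$. The closure of $\Sh K$ contains $T(z)$ for each $z\in K$.
\end{observ}

\begin{proof}
A pair violating the first statement can be moved into $O_i$ by two small translations. Every point of $\Sh K$ is at distance 1 from a point of $K$. So the open set $\Sh K$ misses $O_i$, and hence $F_i$. Finally, take $z'\in K\setminus\{z\}$. Every point of $T(z)\setminus T(z')$ is a limit of points whose distances to $z$ and $z'$ lie on opposite sides of 1.
\end{proof}

\begin{observ}\label{obs_connected}
Let $B$ be an open disc. Consider the colors $i$ for which $F_i$ meets $B$, and join two of them if they have an interface in $B$. This graph is connected. In particular, every $G(x)$ is connected.
\end{observ}

\begin{proof}
Otherwise split the colors into two nonempty groups with no edges between them. Let $F'$, $F''$ be the corresponding unions of the $F_i$. Then $B\cap F'\cap F''$ has dimension at most zero. It misses all $O_i$, so it disconnects $B$, which is impossible.
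\end{proof}

\begin{lemma}\label{lemma_three}
No continuum lies in three of the sets $F_i$.
\end{lemma}

\begin{proof}
Let $K\subset F_1\cap F_2\cap F_3$ be a continuum. Choose $z\in K$ and $z_n\in K\setminus\{z\}$ such that $z_n\to z$ and the directions of $z_n-z$ converge to a direction $v$. Choose $s\in S$ such that the closed arc $I$ from $s$ to $\psi^2s$ has no tangent parallel to $v$. For large $n$ and all $t\in I$, the two numbers $\|t\pm(z_n-z)/2\|$ lie on opposite sides of 1. So $m+I\subset\Sh K$, where $m=(z+z_n)/2$.

The set $\Sh K$ meets only $F_4$ and $F_5$. The arc from $m+s$ to $m+\psi s$ has its ends at distance 1, so it does not lie in the interior of either set. Hence it contains a point $y\in F_4\cap F_5$. By Observation~\ref{obs_connected} there are 45-interfaces $K'$ arbitrarily close to $y$. The point $m+\psi(y-m)$ lies in $T(y)\cap\Sh K$. By Observation~\ref{obs_shadow}, $\Sh K'$ meets $\Sh K$ when $K'$ is close enough to $y$. A common point of these shadows has no color.
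\end{proof}

The next proposition plays the role of the trichromatic point lemma in~\cite{Voronov}.

\begin{prop}\label{prop_cycle}
For some point $x$ the graph $G(x)$ contains a cycle.
\end{prop}

\begin{proof}
Suppose that every $G(x)$ is a tree. Let $Y$ be the set of points of chromaticity at least 3. It is closed and has dimension at most zero by Lemma~\ref{lemma_three}. Fix a closed square $Q$ whose opposite sides are at distance greater than 1. By compactness, for small $\delta$ and every $y\in Q$, the interfaces contained in $B(y,\delta)$ define a forest on the set of colors.

Divide $Q$ into square cells of diameter much smaller than $\delta$. Move each vertex of the grid slightly off $Y$. Replace each edge by a path avoiding $Y$, so that the four paths of a cell with center $y$ lie in $B(y,\delta/2)$. Subdivide each path so finely that any two consecutive points lie in a disc of radius less than $\delta/4$ that meets at most two of the $F_i$. Assign to each subdivision point a color from its multicolor. By Observation~\ref{obs_connected}, two different consecutive colors have an interface in the corresponding disc.

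Send each edge of the original grid to the resulting walk in the complete graph $K_5$. The boundary of each cell goes onto a tree, so the map extends continuously over the cell with values in that tree. We obtain a continuous map $Q\to K_5$. The preimages of the open stars of the five vertices form an open cover of $Q$ of multiplicity at most two. The $i$-th preimage lies in the $2\delta$-neighborhood of $F_i$. By the Lebesgue covering theorem~\cite{HW}, a component of one of them meets two opposite sides of $Q$.

Let $\delta\to0$ and take a Hausdorff limit along a subsequence with $i$ fixed. We obtain a continuum $K\subset F_i$ of diameter greater than 1. An endpoint of its diameter lies in $F_i\cap\Sh K$, a contradiction.
\end{proof}

\section{Palettes on the circle}

\begin{defin}
A direction $s\in S$ is \textbf{stable} for $x$ if $C(x+t)$ is constant for $t\in S$ near $s$. In this case $P_x(s)=C(x+s)$ is called a \textbf{palette at $x$}.
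\end{defin}

The unstable directions form a finite union of boundaries of closed subsets of $S$. So the stable ones are open and dense. By Lemma~\ref{lemma_three} a palette has one or two elements. A palette $\{i,j\}$ gives an $ij$-interface on $T(x)$.

We call $s$ \emph{generic} if all $\psi^ks$ are stable for each of the finitely many centers under consideration, and none is parallel to a difference of two of these centers. Generic directions form an open dense $\psi$-invariant set.

\begin{lemma}\label{lemma_basic}
Let $s$ be stable for $x$.
\begin{enumerate}
\item[(a)] The palette $P_x(s)$ is neither a vertex nor an edge of $G(x)$.
\item[(b)] If $t\in S$ and $t\neq\pm s$, then $P_x(s)\cap C(x+s+t)=\emptyset$.
\item[(c)] If $T(x)\subset F_i\cup F_j$, then the set $\{y:0<\|y-x\|<2\}$ contains no $ij$-interface.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $P_x(s)=\{i\}$, then $x+s$ is interior to $F_i$, so $x\notin F_i$. If $P_x(s)=\{i,j\}$, then a neighborhood of $x+s$ lies in $F_i\cup F_j$. The shadow of an $ij$-interface close to $x$ would meet this neighborhood.

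(b) By Property~\ref{p_trans}, the point $x+s+t$ lies in the shadow of every small arc of $T(x)$ around $x+s$.

(c) Let $z\neq z'$ belong to such an interface $K$. By Property~\ref{p_two}, the pairs $T(x)\cap T(z)$ and $T(x)\cap T(z')$ are different. Take a point of the first pair that is not in the second. Moving it slightly along $T(x)$ in the appropriate direction gives a point of $\Sh K$ in $F_i\cup F_j$.
\end{proof}

By part (b) and Property~\ref{p_hex}, for generic $s$ we have
\begin{equation}\label{eq_disjoint}
P_x(s)\cap P_x(\psi s)=\emptyset,\qquad P_x(s)\cap P_y(s)=\emptyset\quad\text{if }\|x-y\|=1.
\end{equation}
When the center $x$ is fixed and $A$ is a pair of colors, let $Z_A$ be the closure of the set of stable directions with palette $A$.

\begin{lemma}\label{lemma_pairs}
Let two disjoint pairs $A$, $B$ occur as palettes at $x$, and let $c$ be the remaining color.
\begin{enumerate}
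\item[(a)] We have $x+Z_A+Z_B\subset F_c$.
\item[(b)] We have $Z_A\cap\psi Z_A=\emptyset$ and $Z_B\cap\psi Z_B=\emptyset$.
\item[(c)] If $P_x(s)=A$ and $P_x(-s)=B$ for some $s$, then no palette at $x$ contains $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lemma_basic}(b) by taking closures.

(b) Suppose that $t,\psi t\in Z_A$, and let $I$ be an arc with palette $B$. Take an interior point $s\neq\pm\psi^2t$ of $I$. By (a), the arc $x+t+I$ and the point $x+\psi t+s$ both lie in $F_c$. This point equals $(x+t+s)+\psi^2t$, so it lies in the shadow of the arc, a contradiction. The same argument applies to $B$.

(c) Let $I$ be a small arc around $-s$. By (a), $x+s+I$ is an arc through $x$ contained in $F_c$. Its shadow contains $x+t$ for all $t\in S\setminus\{\pm s\}$.
\end{proof}

\begin{prop}\label{prop_five}
Let $x$ have chromaticity 5. Then some color $c$ belongs to no palette at $x$. For generic $s$, the palettes $P_x(s)$ and $P_x(\psi s)$ split the other four colors into two pairs. Moreover, every cycle of $G(x)$ is a triangle.
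\end{prop}

\begin{proof}
By Lemma~\ref{lemma_basic}(a) all palettes at $x$ are pairs. Take a generic $s$ and put $P_k=P_x(\psi^ks)$, $k\in\Z/6\Z$. Consecutive pairs are disjoint.

Suppose that $P_k$ meets $P_{k+3}$ for every $k$. Then $P_k\neq P_{k+2}$ for every $k$, and up to renaming the colors
\[
P_0=12,\quad P_1=34,\quad P_2=15,\quad P_3=23.
\]
The pair $P_5$ avoids $12$ and differs from $34$, so it contains 5. This forces $P_4=14$ and $P_5=35$. These six pairs are all the pairs between $\{1,3\}$ and $\{2,4,5\}$. None of them is an edge of $G(x)$, contrary to Observation~\ref{obs_connected}.

Thus two opposite palettes are disjoint, and Lemma~\ref{lemma_pairs}(c) provides the color $c$. The splitting follows from~\eqref{eq_disjoint}.

Suppose that only one splitting $\{A,B\}$ occurs. The nonempty closed sets $Z_A$, $Z_B$ cover $S$, so they have a common point $t$. The point $\psi t$ lies in one of them, contrary to Lemma~\ref{lemma_pairs}(b). Hence at least two of the three splittings occur. Their pairs are not edges of $G(x)$. So all degrees in $G(x)-c$ are at most one, and every cycle of $G(x)$ is a triangle.
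\end{proof}

\section{Cycles of colors}\label{sect_cycles}

We now show that no $G(x)$ contains a cycle. The following lemma produces points of chromaticity 5 on the circle around $x$.

\begin{lemma}\label{lemma_hexagon}
Let $u\in S$ and $p_k=x+\psi^ku$, $k\in\Z/6\Z$. Let $ab$ be an edge of $G(x)$, and suppose that $T(p_k)\subset F_a\cup F_b\cup F_d$ for all $k$. Then at most one of the six points $p_k$ lies outside $F_d$.
\end{lemma}

\begin{proof}
Let $p_k\notin F_d$. The circles $T(p_{k-1})$ and $T(p_{k+1})$ cross $T(x)$ transversally at $p_k$. Their small arcs $I_-$, $I_+$ around $p_k$ lie in $F_a\cup F_b$ and meet only at $p_k$. For $z$ close to $x$, the distance to $z$ is strictly monotone along $I_\pm$ and equals 1 at exactly one point $y_\pm(z)$.

Let $K$ be an $ab$-interface close to $x$. Then $y_+$ is constant on $K$, since a point of $I_+$ between two of its values would lie in $\Sh K$. The same holds for $y_-$. So $K\subset T(y_+)\cap T(y_-)$. As $K$ is infinite, $y_+=y_-=p_k$. Thus every $ab$-interface close enough to $x$ lies on $T(p_k)$. By Property~\ref{p_two}, this cannot happen for two values of $k$.
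\end{proof}

\begin{prop}\label{prop_triangle}
No graph $G(x)$ contains a triangle.
\end{prop}

\begin{proof}
Let $123$ be a triangle in $G(x)$. By Lemma~\ref{lemma_basic}(a) every palette at $x$ meets $\{4,5\}$, so $T(x)\subset F_4\cup F_5$. By~\eqref{eq_disjoint}, for generic $s$ one of $P_x(s)$, $P_x(\psi s)$ contains 4 and the other contains 5. Let $Z_4$, $Z_5$ be the closures of the sets of stable directions whose palettes contain 4 and 5, respectively. They cover $S$ and are interchanged by $\psi$. So they have a common point $u$, and all $\psi^ku$ are common points. The points $p_k=x+\psi^ku$ lie in $F_4\cap F_5$.

By Lemma~\ref{lemma_basic}(a), neither $\{4\}$ nor $\{5\}$ is a palette at $p_k$. By Lemma~\ref{lemma_basic}(c) applied to $x$, neither is $\{4,5\}$. Hence every palette at $p_k$ meets $\{1,2,3\}$, and $T(p_k)\subset F_1\cup F_2\cup F_3$. By Lemma~\ref{lemma_hexagon}, each of $F_1,F_2,F_3$ misses at most one $p_k$. So some $p=p_k$ has chromaticity 5. Let $c$ be the color given by Proposition~\ref{prop_five} for $p$.

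Suppose that $c\in\{1,2,3\}$, say $c=3$. Then $T(p)\subset F_1\cup F_2$. But there are 12-interfaces arbitrarily close to $x$, which contradicts Lemma~\ref{lemma_basic}(c) for $p$.

So we may assume that $c=5$. Since $x-p\in Z_5$, there are generic directions $s_n\to x-p$ with $5\in P_x(s_n)$. Then $4\in P_x(\psi s_n)$, so $4\notin P_p(\psi s_n)$ by~\eqref{eq_disjoint}. Passing to a subsequence, we find $d\in\{1,2,3\}$ such that
\[
P_p(s_n)=\{d,4\},\qquad P_p(\psi s_n)=\{1,2,3\}\setminus\{d\}.
\]
As $p+s_n\to x$, the first equality shows that $d4$ is an edge of $G(x)$. By~\eqref{eq_disjoint}, the palette $P_x(\psi s_n)$ avoids both the color 5 and $P_p(\psi s_n)$. So it is contained in $\{d,4\}$, which contradicts Lemma~\ref{lemma_basic}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_weak}]
Take $x$ from Proposition~\ref{prop_cycle}. By Propositions~\ref{prop_five} and~\ref{prop_triangle}, $x$ has chromaticity 4 and $G(x)$ is a 4-cycle, say $1234$. A palette at $x$ either contains 5 or equals one of
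\[
A=\{1,3\},\qquad B=\{2,4\}.
\]

\emph{Case 1: one of these pairs, say $B$, does not occur.} Along each generic orbit of $\psi$, the palette $A$ alternates with palettes containing 5. As in the previous proof, there is $u$ such that all $\psi^ku$ lie in $Z_A\cap Z_5$. Each $p_k=x+\psi^ku$ lies in $F_1\cap F_3\cap F_5$, and $13$ is an edge of $G(p_k)$.

The circle $T(x)$ lies both in $F_1\cup F_5$ and in $F_3\cup F_5$. So by Lemma~\ref{lemma_basic}(a,c) no subset of $\{1,3,5\}$ is a palette at $p_k$. Hence $T(p_k)\subset F_2\cup F_4$. Apply Lemma~\ref{lemma_hexagon} to the edge $14$ with $d=2$, and to the edge $12$ with $d=4$. At least four of the $p_k$ have chromaticity 5, so two of them, $p$ and $p'$, are adjacent. Take a generic $s$ with $P_x(s)=A$. By~\eqref{eq_disjoint}, $P_x(s)$, $P_p(s)$, $P_{p'}(s)$ are three disjoint pairs. This is impossible with five colors.

\emph{Case 2: both $A$ and $B$ occur.} For $s\in S$ put
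\[
N(s)=\{k\in\Z/6\Z:\ \psi^ks\in Z_A\cup Z_B\}.
\]
For generic $s$, two consecutive palettes cannot both contain 5. So $N(s)$ is a vertex cover of the 6-cycle. Since $Z_A\cup Z_B$ is closed, this holds for every $s$.

On the other hand, $N(s)$ never contains four consecutive elements. By Lemma~\ref{lemma_pairs}(b) the corresponding directions would alternate between $Z_A$ and $Z_B$. The first and the last are opposite, so Lemma~\ref{lemma_pairs}(a) would give $x\in F_5$.

The minimal vertex covers of the 6-cycle are
\[
\{0,2,4\},\quad\{1,3,5\},\quad\{1,2,4,5\},\quad\{0,2,3,5\},\quad\{0,1,3,4\}.
\]
The union of any two contains four consecutive elements. So $N(s)$ contains exactly one of them. Containing a given cover is a closed condition on $s$, and $S$ is connected, so this cover does not depend on $s$. Replacing $s$ by $\psi s$ shifts it by one. But none of the five covers is invariant under this shift.
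\end{proof}

\section{From arbitrary colorings to measurable ones}\label{sect_transfer}

In this section the norm is parabolic or polygonal. Thus $S$ consists of finitely many arcs
\[
\gamma_j(t)=a_j+tb_j+t^2c_j,\qquad 0\leq t\leq 1.
\]
In the parabolic case $b_j$ and $c_j$ are linearly independent. In the polygonal case $c_j=0$ and the arcs are the sides. Let $L_j$ be the length of $\gamma_j$, and let $\mu$ be the sum of the images of the measures $L_j\,dt$. The measure $\mu$ is equivalent to $\sigma$, and equals $\sigma$ for a polygon.

Fix a countable field $\F\subset\R$, $\F\neq\Q$, such that $\Gamma=\F^2$ contains all $a_j,b_j,c_j$. Characters of $\F$ and $\Gamma$ are those of the discrete additive groups. We call a character \emph{continuous} if it is continuous in the usual topology. It then has the form $e(\xi\cdot x)$, where $e(t)=\exp(2\pi it)$.

Let $\Phi_N\subset\F\cap[0,1)$ be a F{\o}lner sequence for addition modulo 1, and write $\Av_N$ for the average over $t\in\Phi_N$. These sets are equidistributed in $[0,1)$, since every limit measure is invariant under a dense group of rotations. Consequently, for $|h|\leq1$ and $v\in\F$,
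\begin{equation}\label{eq_shift}
\limsup_{N\to\infty}|\Av_Nh(t+v)-\Av_Nh(t)|\leq2|v|.
\end{equation}

\begin{lemma}\label{lemma_weyl}
If the characters $\kappa_1,\kappa_2$ of $\F$ are not both continuous, then $\Av_N\kappa_1(t)\kappa_2(t^2)\to0$.
\end{lemma}

\begin{proof}
Put $h(t)=\kappa_1(t)\kappa_2(t^2)$. Suppose first that $\kappa_2$ is continuous. Then $h(t+v)-\kappa_1(v)h(t)\to0$ as $v\to0$, uniformly for $t\in\F\cap[0,1)$. Choose $v\to0$ with $\kappa_1(v)$ bounded away from 1 and apply~\eqref{eq_shift}.

Now let $\kappa_2$ be discontinuous. Take distinct $v_1,\dots,v_H\in\F\cap(0,1/H)$. For $j\neq l$, the function $h(t+v_j)\overline{h(t+v_l)}$ is a constant multiple of the discontinuous character $\kappa_2(2(v_j-v_l)t)$. Its averages tend to zero by the first case. By~\eqref{eq_shift} and the Cauchy--Schwarz inequality,
\[
\limsup|\Av_Nh|\leq\frac2H+\limsup\Bigl(\Av_N\Bigl|\frac1H\sum_jh(t+v_j)\Bigr|^2\Bigr)^{1/2}=\frac2H+\frac1{\sqrt H}.
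\]
Let $H\to\infty$.
\end{proof}

To control the chromatic number from above, we keep track of one discontinuous character. Put $\T=\R/\Z$, and let $\langle\theta\rangle$ be the distance from $\theta\in\T$ to zero. Choose a $\Q$-linear map $\ell:\R^2\to\R$ that vanishes on $\Q^2$ but not on $\Gamma$, and put
\[
\varphi=\ell\bmod 1,\qquad \kappa_{\xi,n}(x)=e(\xi\cdot x+n\varphi(x)),\quad (\xi,n)\in\R^2\times\Z.
\]
An integer-valued $\Q$-linear map is zero. So these characters of $\Gamma$ are distinct, and $\kappa_{\xi,n}$ is continuous only for $n=0$. By duality, $x\mapsto(x,\varphi(x))$ embeds $\Gamma$ densely in $\R^2\times\T$. The set $\mathcal C$ of all $\kappa_{\xi,n}$ is a countable union of compact sets, and hence Borel in the dual group of $\Gamma$.

\begin{prop}\label{prop_transfer}
In the parabolic case let $w:\T\to[0,1]$ be continuous and put $\eta=0$. In the polygonal case put $w=1$ and $\eta=2\max L_j$. Suppose that the plane has a $q$-coloring in which $x$ and $x+s$ have different colors whenever $s\in S$ and $w(\varphi(s))>0$. Then there are jointly measurable random functions $f_1,\dots,f_q:\R^2\times\T\to[0,1]$ with sum 1 almost everywhere, such that for all $i$ and all $g\in\R^2\times\T$
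\begin{equation}\label{eq_transfer}
\mathbb E\int_S\int_\T f_i(g)f_i(g+(s,\theta))\,w(\theta)\,d\theta\,d\mu(s)\leq\eta.
\end{equation}
\end{prop}

\begin{proof}
The $q$-colorings of $\Gamma$ with the stated property form a nonempty compact metrizable space. The abelian group $\Gamma$ acts on it by translations, so there is an invariant probability measure. Let $\tau_x$ be the translation operators on the corresponding space $L^2$. Let $u_i$ be the indicator of the event that the origin has color $i$, and let $\nu_i$ be its spectral measure:
\[
(\tau_xu_i,u_i)=\int\kappa(x)\,d\nu_i(\kappa),\qquad x\in\Gamma.
\]
The mass of $\nu_i$ is at most 1. Let $\Pi$ be the spectral projection onto $\mathcal C$, and put $h_i=\Pi u_i$.

We check that $h_i\geq0$. Let $K_m\geq0$ be the Fej\'er kernel on $\T$. Average the operators $K_m(\varphi(x))\tau_x$ over $x\in m^{-1}(\Phi_N\times\Phi_N)$. The result preserves positivity. By Lemma~\ref{lemma_weyl}, the average of a discontinuous character over this set tends to zero as $N\to\infty$. So the spectral multiplier of our operator tends to zero off $\mathcal C$, and at $\kappa_{\xi,n}$ it tends to
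\[
\widehat{K_m}(-n)\int_{[0,1]^2}e(\xi\cdot t/m)\,dt.
\]
This number has modulus at most 1 and tends to 1 as $m\to\infty$. By dominated convergence, $\Pi$ is an iterated strong limit of operators that preserve positivity. Thus $h_i\geq0$, and $\sum h_i=\Pi1=1$.

On the range of $\Pi$, the multipliers $e(\xi\cdot x+n\theta)$ define a strongly continuous unitary representation $\tau_{(x,\theta)}$ of $\R^2\times\T$. Since $\Gamma$ is dense in this group, these operators are strong limits of the original translations. So they preserve positivity and constants. Let $f_i(g)$ be a jointly measurable version of the $L^2$-continuous process $\tau_gh_i$.

Define the finite measure $\mu_N$ on $S\cap\Gamma$ by $\int h\,d\mu_N=\sum_jL_j\Av_Nh(\gamma_j(t))$, and put
\[
M_N(\kappa)=\int\kappa(s)w(\varphi(s))\,d\mu_N(s),\qquad
M(\kappa_{\xi,n})=\int_S\int_\T e(\xi\cdot s+n\theta)w(\theta)\,d\theta\,d\mu(s).
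\]
Set $M=0$ off $\mathcal C$. We claim that for every character $\kappa$
\begin{equation}\label{eq_mult}
\limsup_{N\to\infty}|M_N(\kappa)-M(\kappa)|\leq\eta.
\end{equation}
If $\kappa$ is continuous, then $\int\kappa\,d\mu_N\to\int\kappa\,d\mu$ by equidistribution. If $\kappa$ is discontinuous, then it is continuous on at most one line $\F b\subset\Gamma$. In the parabolic case, Lemma~\ref{lemma_weyl} with $\kappa_1(t)=\kappa(tb_j)$ and $\kappa_2(t)=\kappa(tc_j)$ then gives $\int\kappa\,d\mu_N\to0$. This proves~\eqref{eq_mult} for trigonometric polynomials $w$, and uniform approximation gives it for continuous $w$. In the polygonal case, Lemma~\ref{lemma_weyl} applies to all sides except at most two parallel ones, which contribute at most $\eta$.

By the assumption on the coloring, $\int M_N\,d\nu_i=0$. So~\eqref{eq_mult} and Fatou's lemma give $|\int M\,d\nu_i|\leq\eta$. The last integral equals the left side of~\eqref{eq_transfer}.
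\end{proof}

For a symmetric set $D\subset\R^2\setminus\{0\}$, denote by $\chi(D)$ the chromatic number of the graph on $\R^2$ with edges $\{x,x+s\}$, $s\in D$.

\begin{observ}\label{obs_char}
If a homomorphism $\lambda:\R^2\to\T$ satisfies $\langle\lambda(s)\rangle\geq1/k$ for all $s\in D$, then $\chi(D)\leq k$.
\end{observ}

Indeed, divide $\T$ into $k$ half-open arcs of length $1/k$ and take their preimages.

\begin{prop}\label{prop_exact}
Let the norm be parabolic, let $k\in\{5,6\}$, and put $S_k=\{s\in S:\langle\varphi(s)\rangle>1/k\}$. Then $\chi(S_k)=k$.
\end{prop}

\begin{proof}
The upper bound is Observation~\ref{obs_char}. Suppose that $k-1$ colors suffice. Apply Proposition~\ref{prop_transfer} with a function $w$ that is positive exactly when $\langle\theta\rangle>1/k$. By Fubini's theorem we can fix an outcome for which $\sum f_i=1$ almost everywhere and the integrals in~\eqref{eq_transfer} vanish for almost every $g$. Put
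\[
X_i(x)=\{\theta:f_i(x,\theta)>0\},\qquad A_i=\{x:\ |X_i(x)|\geq1/(k-1)\},
\]
where $|\cdot|$ is Haar measure on $\T$. The $k-1$ sets $A_i$ cover almost all of the plane.

For almost every $(x,s)\in\R^2\times S$, almost every pair in $X_i(x)\times X_i(x+s)$ is at distance at most $1/k$. Suppose that for such $(x,s)$ both $x$ and $x+s$ lie in $A_i$. The sets $X$, $Y$ of density points of $X_i(x)$, $X_i(x+s)$ then satisfy $\langle a-b\rangle\leq1/k$ for all $a\in X$, $b\in Y$.

Fix such $a,b$, and lift them to real numbers at distance at most $1/k$. Lift $X$ to $[b-1/k,b+1/k]$ and $Y$ to $[a-1/k,a+1/k]$. All differences between the lifted sets have modulus at most $3/k<1-1/k$, and hence at most $1/k$. Therefore
\[
\frac2{k-1}\leq|X|+|Y|\leq\operatorname{diam}X+\operatorname{diam}Y\leq\frac2k,
\]
which is false. So the $A_i$ form a weak $(k-1)$-coloring, contrary to Theorem~\ref{thm_weak}.
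\end{proof}

\section{Norms with prescribed unit vectors}\label{sect_generic}

We keep finitely many unit vectors of a parabolic norm and make the others as independent as possible. A family of vectors in a $\Q$-vector space, possibly with repetitions, is called \emph{sparse} if every finite subfamily $X$ satisfies $|X|\leq2r(X)$, where $r$ is the rank. The next statement is a relative version of the sparsity of typical unit circles proved in~\cite{ABS}.

\begin{prop}\label{prop_generic}
Let $D$ be a finite symmetric set of unit vectors of a parabolic norm, and let $V$ be its $\Q$-span. There are arbitrarily close norms whose unit circle $S'$ is a $C^\infty$ curve of positive curvature containing $D$, and has the following property. If one vector is taken from each opposite pair in $S'\setminus D$, then their images in $\R^2/V$ form a sparse family.
\end{prop}

\begin{proof}
Describe a norm by the $\pi$-periodic function $R(\alpha)=\|(\cos\alpha,\sin\alpha)\|$. A positive $C^\infty$ function with $R+R''>0$ defines a unit circle of positive curvature. The function $R_0$ of our parabolic norm is $C^1$ and piecewise smooth, and $R_0+R_0''$ is bounded below by a positive constant. Mollification preserves this bound. The values at the directions of $D$ can then be restored by adding small multiples of fixed bump functions. So for every $\varepsilon>0$ the set
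\[
\mathcal R=\{R\in C^\infty(\R/\pi\Z):\ R>0,\ R+R''>0,\ |R-R_0|<\varepsilon,\ R=R_0\text{ at the directions of }D\}
\]
is nonempty. It is open in a closed affine subspace of $C^\infty(\R/\pi\Z)$, and hence is a Baire space.

Suppose that sparsity fails for $R\in\mathcal R$. Then there are pairwise nonparallel unit vectors $u_1,\dots,u_m\notin D$ of rank $r<m/2$ modulo $V$. The tuple $(u_j)$ lies in a real affine subspace
\[
L=\Bigl\{\Bigl(v_j+\sum_{l=1}^ra_{jl}y_l\Bigr)_{j=1}^m:\ y_1,\dots,y_r\in\R^2\Bigr\},\qquad v_j\in V,\ a_{jl}\in\Q,
\]
and $\dim L<m$. The directions of the $u_j$ lie in closed intervals $I_j$ with rational ends, which are pairwise disjoint modulo $\pi$ and avoid the directions of $D$. There are countably many choices of $(L,I_1,\dots,I_m)$. For each choice, the functions $R$ that admit such a tuple form a closed set, by compactness. It remains to show that this set has empty interior.

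Choose smooth $\pi$-periodic functions $\beta_j$ that equal 1 on $I_j$, and vanish on the other intervals and at the directions of $D$. If $R+\sum t_j\beta_j$ admits a tuple $(u_j)\in L$, then
\[
t_j=1/|u_j|-R(\arg u_j),\qquad j=1,\dots,m,
\]
where $|u_j|$ is the Euclidean length. So $(t_j)$ lies in a smooth image of an open subset of $L$. This image is null in $\R^m$, and we can choose an arbitrarily small $(t_j)$ outside it.
\end{proof}

In~\cite{ABS} sparsity yields a product of two 2-colorings. We need instead to correct a given homomorphism to $\T$. The correction modulo 2 used below resembles F.~Jaeger's construction of 4-flows~\cite{Jaeger}.

\begin{lemma}\label{lemma_char}
Let $E$ be a sparse family in a $\Q$-vector space $W$, and let $b_v\in\T$, $v\in E$, be arbitrary. There is a homomorphism $\lambda:W\to\T$ such that $\langle\lambda(v)+b_v\rangle\geq1/4$ for all $v\in E$.
\end{lemma}

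\begin{proof}
The group of homomorphisms $W\to\T$ is compact and the conditions are closed. So we may assume that $E$ is finite and use induction on $|E|$. The empty case is trivial.

Let $\Lambda$ be the free abelian subgroup generated by $E$. For $X\subset E$, let $r_2(X)$ be the rank of its image in $\Lambda/2\Lambda$. Then $r_2(E)=r(E)$. Choose $X$ to maximize $|X|-r(X)-r_2(X)$. This quantity is zero for $\emptyset$ and nonpositive for $E$, so we can take $X\neq E$. By maximality, every $Y\subset E\setminus X$ satisfies
\[
|Y|\leq\bigl(r(X\cup Y)-r(X)\bigr)+\bigl(r_2(X\cup Y)-r_2(X)\bigr).
\]
The matroid partition theorem~\cite{EF} states that a finite set splits into an independent set of one matroid and an independent set of another if the size of each subset is at most the sum of its two ranks. Hence $E\setminus X=I\sqcup J$, where $I$ is independent over $\Q$ modulo the span of $X$, and $J$ is independent in $\Lambda/2\Lambda$ modulo the span of $X$.

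By induction, choose $\lambda$ satisfying the conditions on $X$. Add to it the reduction modulo 1 of a $\Q$-linear map $W\to\R$ vanishing on $X$, so that $\lambda(v)+b_v=1/4$ for all $v\in I$. Then add a homomorphism $\Lambda\to\{0,1/2\}$ vanishing on $X$, with its values on $J$ chosen so that the conditions on $J$ hold. This homomorphism extends to a homomorphism $W\to\T$, because $\T$ is divisible. On $I$ the values $\lambda(v)+b_v$ are now $1/4$ or $3/4$, and on $X$ they are unchanged.
\end{proof}

\section{Proof of the main results}

Theorem~\ref{thm_parabolic} follows from Proposition~\ref{prop_exact}, since $S_6\subset S$.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Parabolic norms are dense. Indeed, approximate a given unit circle by a symmetric convex polygon with short sides and all angles less than $\pi$. Then join the midpoints of each two consecutive sides by the parabolic arc tangent to these sides. So it suffices to approximate a parabolic norm.

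Let $k\in\{5,6\}$. By Proposition~\ref{prop_exact} and the de Bruijn--Erd\H{o}s compactness theorem~\cite{dBE}, there is a finite symmetric set $D\subset S_k$ with $\chi(D)=k$. Take a nearby norm with unit circle $S'$ from Proposition~\ref{prop_generic}. Its chromatic number is at least $k$, since $D\subset S'$.

Apply Lemma~\ref{lemma_char} to the sparse family in $W=\R^2/V$, with $b_s=\varphi(s)$ for the member indexed by $s$. Put
\[
\varphi'(x)=\varphi(x)+\lambda(x+V).
\]
On $D$ we have $\langle\varphi'(s)\rangle=\langle\varphi(s)\rangle>1/k$. On $S'\setminus D$ we have $\langle\varphi'(s)\rangle\geq1/4$. By Observation~\ref{obs_char}, the chromatic number is exactly $k$.

For $k=4$ take $D=\emptyset$ in the same construction and use the lower bound in~\eqref{eq_chil}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_open}]
Suppose that $U_n\to U$, where $U$ is smooth and strictly convex. Assume that each $U_n$ either has a proper measurable 5-coloring, or is a polygon with a proper 5-coloring. Let $\sigma_n$ be arc length on its boundary, and fix a positive continuous probability density $\rho$ on the plane. We claim that there are measurable $f_1^n,\dots,f_5^n:\R^2\to[0,1]$ with sum 1 almost everywhere, such that
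\begin{equation}\label{eq_almost}
\sum_i\int\!\!\int\rho(x)f_i^n(x)f_i^n(x+s)\,d\sigma_n(s)\,dx\to0.
\end{equation}
For a measurable coloring take the indicators of the classes. For a polygon take the functions of Proposition~\ref{prop_transfer} and average them over $\T$. For some outcome, the sum in~\eqref{eq_almost} is at most $5\eta$. Here $\eta\to0$, because the limit curve contains no segment.

The measures $\sigma_n$ converge weakly to $\sigma$. We also need uniform decay of their Fourier transforms. Given $\varepsilon>0$, there is $\delta>0$ with the following property for all large $n$ and all Euclidean unit vectors $v$: the part of $\partial U_n$ where the unit tangent $t$ satisfies $|t\cdot v|<\delta$ has length less than $\varepsilon$. Otherwise the limit curve would again contain a segment. The rest of $\partial U_n$ consists of at most four arcs on which $t\cdot v$ is monotone and of constant sign. By van der Corput's first derivative estimate,
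\[
|\widehat\sigma_n(\xi)|\leq\varepsilon+\frac{C}{\delta|\xi|}
\]
with an absolute constant $C$. The same bound holds for $\sigma$.

Pass to a subsequence on which $f_i^n\to f_i$ weak-$*$ in $L^\infty$. For a disc $B$ put $g_n=f_i^n1_B$ and $g=f_i1_B$. The $g_n$ are bounded in $L^2$, and $\widehat g_n\to\widehat g$ pointwise and boundedly. Treating large and bounded frequencies separately, we get
\[
\int g_n\,(\sigma_n*g_n)=\int|\widehat g_n|^2\,\widehat\sigma_n\ \longrightarrow\ \int|\widehat g|^2\,\widehat\sigma=\int g\,(\sigma*g).
\]
By~\eqref{eq_almost} the limit is zero for every $B$. So the sets $\{f_i>0\}$ form a weak 5-coloring for $U$, contrary to Theorem~\ref{thm_weak}.
\end{proof}

\section{Conclusion}

Of the four values allowed by~\eqref{eq_chil}, only 7 is not known to occur. Our results also do not decide between 6 and 7 for the Euclidean norm. However, Propositions~\ref{prop_map} and~\ref{prop_transfer} and the last proof work for any number of colors. So if a single smooth strictly convex plane has no 6-map, then all polygonal norms close to it have chromatic number 7.

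\begin{question}
Is there a smooth strictly convex plane with no 6-map? Is this true of every such plane?
\end{question}

By~\cite{Voronov}, among the closures of the six sets of such a map some set must contain two points at distance 1. The difficulty is to exclude maps in which this happens only on the boundaries.

The norms in Theorem~\ref{thm_main} are obtained by compactness and a category argument. An explicit example with chromatic number 6 would follow from~\cite{Geher} and a positive answer to the next question.

\begin{question}
Does the regular $22$-gon norm require 6 colors?
\end{question}

Finally, the passage to measurable colorings uses a polynomial parametrization of the unit circle. The curve $x^4+y^4=1$ does not even have a rational one.

\begin{question}
Is the chromatic number of the $\ell_4$-plane greater than 4?
\end{question}

\end{document}
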